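\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Sn}{\mathrm{S}^n}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Differential sphere theorems]{A short proof of the differential sphere theorems of Cui and Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed simply connected Riemannian manifold of dimension $n\ge4$ is diffeomorphic to $\Sn$ under either of the pointwise conditions
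$$
(i)\ R_0>\Big(1-\frac{4}{n(n-1)}\Big)K_{max};\qquad
(ii)\ \frac{Ric^{[4]}}{4(n-1)}>\Big(1-\frac{1}{n-1}\Big)K_{max}.
$$
Cui and Sun proved this with the smaller numerators $24(\sqrt{10}-3)$ and $6(\sqrt{10}-3)$. As in their work, the conclusion comes from Brendle's convergence theorem. Here its hypothesis is checked by one substitution in an elementary inequality for four vectors, and the numerators $4$ and $1$ are the largest which guarantee that hypothesis. The same inequality leads to a single estimate from which their three principal theorems on submanifolds follow.
\end{abstract}

\maketitle

\section{Introduction}

A sphere theorem recognizes the sphere among closed Riemannian manifolds by an inequality between curvatures. The model is the theorem of Rauch, Berger and Klingenberg, by which a closed simply connected manifold with sectional curvatures in $(\frac14,1]$ is homeomorphic to $\Sn$. Brendle and Schoen \cite{BS09} used the Ricci flow to obtain a diffeomorphism, assuming the pinching only pointwise. Brendle \cite{Bre08} then proved that the flow converges under a weaker condition (Theorem \ref{conv} below).

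Yau \cite{Yau93} asked for pinching theorems involving the normalized scalar curvature $R_0$. Comparing $R_0$ with the largest sectional curvature $K_{max}$ at the same point, Gu and Xu \cite{GX12} proved a differential sphere theorem for $n\ge4$ under the condition
\begin{equation}\label{pinch}
R_0>\Big(1-\frac{c}{n(n-1)}\Big)K_{max}
\end{equation}
with $c=\frac{12}{5}$. The main theorem of Cui and Sun \cite[Theorem 1.1]{CS} allows $c=24(\sqrt{10}-3)$, and \cite[Theorem 1.2]{CS} is its counterpart for the fourth weak Ricci curvature. Our purpose is to give a simpler proof of these results. It yields them in the following form.

\begin{theorem}\label{scal}
A closed simply connected Riemannian manifold of dimension $n\ge4$ is diffeomorphic to $\Sn$ provided that, at every point,
$$
R_0>\Big(1-\frac{4}{n(n-1)}\Big)K_{max}.
$$
\end{theorem}

\begin{theorem}\label{ric}
The same conclusion holds provided that, at every point,
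$$
\frac{Ric^{[4]}}{4(n-1)}>\Big(1-\frac{1}{n-1}\Big)K_{max}.
$$
\end{theorem}

\begin{rem}
Both left-hand sides are at most $K_{max}$, so the hypotheses of \cite[Theorems 1.1 and 1.2]{CS} force $K_{max}>0$. Since $6(\sqrt{10}-3)<1$, those hypotheses imply the ones above.
\end{rem}

The proof in \cite{CS} expresses $R_{1234}$ through eight sectional curvatures and regroups them by means of two rotated frames. It then introduces a multiplier, chosen so that three rational functions of Brendle's parameter $\lambda$ stay nonnegative. We need no regrouping, multiplier or optimization. The pinching says that the sectional curvatures fall short of $K_{max}$ by a small total amount. These deficits are the sectional curvatures of a tensor $S$, and their nonnegativity is a property of $S$ which does not involve the metric. We may therefore estimate $S$ on the vectors $e_1,e_2,\lambda e_3,e_4$. This gives Brendle's condition at once.

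The ingredients have a history. Lemma \ref{four} is a weak, symmetric form of Berger's estimate \cite{Ber60}, and its proof by polarization follows an idea of Karcher \cite{Kar70}. A finer inequality for orthogonal vectors of any length is due to Ni and Wilking \cite[Corollary 2.2]{NW10}. The closest argument known to us is that of Ge \cite{Ge26}, who rescales the vectors in the Ni--Wilking inequality to treat pinching by $K_{min}$. Deficit tensors for upper curvature bounds are used by Li, Matinpour and Petersen \cite{LMP26} to prove vanishing of Betti numbers. We assume none of these results.

\begin{rem}
Cui and Sun also showed that \eqref{pinch} with $c=6$ implies positive isotropic curvature, and they report an independent proof by Gu, Xu and Zhao \cite[Remark 1.1]{CS}. The classification of such manifolds by Ricci flow with surgery \cite{Bre19} has been completed in all dimensions in a recent preprint of Brendle and Tsiamis \cite{BT26}. That route gives the diffeomorphism even for $c=6$, but it needs the whole surgery theory in addition to a four-frame estimate. The present proof uses no surgery, and it shows that the normalized flow of the given metric converges.
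\end{rem}

Our lemma also shortens the extrinsic part of \cite{CS}. Let $H$ be the normalized mean curvature vector and $\bar K_{max}$ the largest ambient sectional curvature at a point.

\begin{theorem}[{\cite[Theorems 1.3--1.5]{CS}}]\label{sub}
Let $M^n$, $n\ge4$, be closed, simply connected and isometrically immersed in $\bar M^N$. Suppose that one of the following inequalities holds on all of $M$ and is strict somewhere:
\begin{enumerate}
\item $R_0\ge\big(1-\frac{2}{n(n-1)}\big)\bar K_{max}+\frac{n(n-2)}{(n-1)^2}\abs{H}^2$;\smallskip
\item $\frac12Ric^{[2]}\ge(n-2)\bar K_{max}+\frac{n^2}{8}\abs{H}^2$;\smallskip
\item $\frac12Ric^{[2]}\ge\frac{n(n-3)}{n-2}\big(\bar K_{max}+\abs{H}^2\big)$.
\end{enumerate}
Then $M$ is diffeomorphic to $\Sn$.
\end{theorem}

Here we keep the complex frames and weighted Ricci sums of Cui and Sun, but obtain all three cases from one estimate. Their last step combines theorems of Seshadri and Micallef--Moore with the Brendle--Schoen classification. We use instead only the strong maximum principle on which that classification is based.

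Section 2 contains the notation and the two results on the Ricci flow that we quote. Theorems \ref{scal} and \ref{ric} are proved in Section 3, and Theorem \ref{sub} in Section 4.

\section{Preliminaries}

An algebraic curvature tensor $T$ on a Euclidean space $V$ is a symmetric bilinear form on $\Lambda^2V$, written $(X\wedge Y,Z\wedge W)\mapsto T(X,Y,Z,W)$, which satisfies the Bianchi identity
$$
T(X,Y,Z,W)+T(X,Z,W,Y)+T(X,W,Y,Z)=0.
$$
It has \emph{nonnegative sectional curvature} if $T(X,Y,X,Y)\ge0$ for all $X,Y\in V$. The inner product of $\Lambda^2V$ is the tensor $I$ of constant sectional curvature $1$. For an orthonormal basis $\{e_i\}$ we put $T_{ijkl}=T(e_i,e_j,e_k,e_l)$ and $Ric^T(X,Y)=\sum_jT(X,e_j,Y,e_j)$.

Manifolds are connected. The curvature tensor of $M$ is $R$, its Ricci tensor is $Ric$, and $n(n-1)R_0=\sum_{i,j}R_{ijij}$. By $Ric^{[k]}$ we mean the minimum of $\sum_{i=1}^kRic(e_i,e_i)$ over orthonormal $k$-frames at a point. It is the sum of the $k$ smallest eigenvalues of $Ric$.

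For an orthonormal four-frame and $\lambda,\mu\in[0,1]$, set
$$
P_{\lambda,\mu}(T)=T_{1313}+\lambda^2T_{1414}+\mu^2T_{2323}+\lambda^2\mu^2T_{2424}-2\lambda\mu T_{1234}.
$$
Allowing $\lambda,\mu\in[-1,1]$ would give nothing new, since $e_4$ may be replaced by $-e_4$.

\begin{known}[Brendle \cite{Bre08}]\label{conv}
Suppose that $M$ is closed, $n\ge4$, and $P_{\lambda,1}(R)>0$ for all orthonormal four-frames and all $\lambda\in[0,1]$. Then the normalized Ricci flow converges to a metric of constant positive curvature. In particular, $M$ is diffeomorphic to $\Sn$ if it is simply connected.
\end{known}

This is the only result quoted in Section 3. For the weak inequalities of Theorem \ref{sub} we also need the following maximum principle.

\begin{known}[Brendle--Schoen \cite{BS09,BS08}]\label{smp}
Let $g(t)$, $0\le t\le t_0$, be a Ricci flow on a closed manifold of dimension $n\ge4$. Suppose that $g(0)$ satisfies $P_{\lambda,\mu}(R)\ge0$ for all orthonormal four-frames and all $\lambda,\mu\in[0,1]$. Then so does every $g(t)$. Moreover, for fixed $t\in(0,t_0)$ and fixed $\lambda,\mu$, the set of $g(t)$-orthonormal four-frames on which $P_{\lambda,\mu}(R_{g(t)})=0$ is invariant under parallel transport.
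\end{known}

\section{Sphere theorems under pinched curvatures}

We begin with the inequality for four vectors. No condition is placed on their lengths or angles.

\begin{lem}\label{four}
If an algebraic curvature tensor $S$ has nonnegative sectional curvature, then for all vectors $X_1,\dots,X_4$,
$$
3\abs{S(X_1,X_2,X_3,X_4)}\le\sum_{1\le i<j\le4}S(X_i,X_j,X_i,X_j).
$$
\end{lem}

\begin{proof}
Call the right-hand side $\Sigma$, and put
$$
a=S(X_1,X_2,X_3,X_4),\quad b=S(X_1,X_3,X_4,X_2),\quad c=S(X_1,X_4,X_2,X_3).
$$
Write $X_{ij}=X_i\wedge X_j$. The quadratic form $Q$ of $S$ is nonnegative on the two bivectors
$$
(X_1\pm X_3)\wedge(X_2\pm X_4)=(X_{12}+X_{34})\pm(X_{14}-X_{23}).
$$
By the parallelogram law,
$$
0\le Q(X_{12}+X_{34})+Q(X_{14}-X_{23})\le\Sigma+2(a-c).
$$
Replacing $X_1$ by $-X_1$ shows that $\abs{a-c}\le\Sigma/2$. Permuting $X_2,X_3,X_4$ cyclically gives $\abs{a-b}\le\Sigma/2$. Since $a+b+c=0$, we have $3a=(a-b)+(a-c)$, and the lemma follows.
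\end{proof}

\begin{proof}[Proof of Theorems \ref{scal} and \ref{ric}]
Extend a given orthonormal four-frame to an orthonormal basis. The tensor $S=K_{max}I-R$ has nonnegative sectional curvature. Put $s_{ij}=S_{ijij}\ge0$ and $\sigma=\sum_{1\le i<j\le4}s_{ij}$. Then
$$
2\sigma\le\sum_{i,j=1}^ns_{ij}=n(n-1)(K_{max}-R_0),\qquad
2\sigma\le\sum_{i=1}^4\sum_{j=1}^ns_{ij}\le4(n-1)K_{max}-Ric^{[4]},
$$
so either hypothesis gives $\sigma<2K_{max}$.

Lemma \ref{four}, applied to $e_1,e_2,\lambda e_3,e_4$, yields
$$
-2\lambda S_{1234}\le s_{12}+s_{14}+s_{24}+\lambda^2(s_{13}+s_{23}+s_{34}).
$$
Add $s_{13}+s_{23}+\lambda^2(s_{14}+s_{24})$ to both sides. The left side becomes $P_{\lambda,1}(S)$, and on the right no $s_{ij}$ has a coefficient larger than $1+\lambda^2$. Hence
$$
P_{\lambda,1}(R)=2(1+\lambda^2)K_{max}-P_{\lambda,1}(S)\ge(1+\lambda^2)(2K_{max}-\sigma)>0,
$$
and Theorem \ref{conv} applies.
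\end{proof}

No larger numerator guarantees the hypothesis of Theorem \ref{conv}, in any dimension.

\begin{exam}
On $\mathbb R^n$, $n\ge4$, let $R=I-2\,\omega\otimes\omega$ with $\omega=e^1\wedge e^3$. The Bianchi identity holds because $\omega$ is decomposable. We have $K_{max}=1$, and the Ricci eigenvalues are $n-3,n-3,n-1,\dots,n-1$. Thus
$$
n(n-1)R_0=n(n-1)-4,\qquad Ric^{[4]}=4(n-2),
$$
which is equality in both pinching conditions. On the other hand, $P_{0,1}(R)=R_{1313}+R_{2323}=0$.
\end{exam}

\begin{rem}
Lemma \ref{four} also gives \cite[Theorem 3.2]{CS}, whose hypothesis can be written as $n(n-1)(R_0-K_{min})<12K_{min}$. For $S=R-K_{min}I$ this implies $\sigma<6K_{min}$, and so
$$
P_{\lambda,1}(R)\ge2(1+\lambda^2)K_{min}-\tfrac23\lambda\sigma\ge(1+\lambda^2)\big(2K_{min}-\tfrac13\sigma\big)>0.
$$
See \cite{Ge26} for a stronger curvature conclusion in this case.
\end{rem}

\section{Submanifolds with pinched curvatures}

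Fix an orthonormal four-frame at a point of $M$ and $\lambda,\mu\in[0,1]$. Following \cite{CS}, extend all tensors complex linearly and complete
$$
\ep_1=\frac{e_1+\sqrt{-1}\,\mu e_2}{\sqrt{1+\mu^2}},\qquad
\ep_2=\frac{e_3+\sqrt{-1}\,\lambda e_4}{\sqrt{1+\lambda^2}}
$$
to a unitary basis $\ep_1,\dots,\ep_n$ of the complexified tangent space. Components containing bars refer to this basis. Thus $T_{ij\bar i\bar j}=T(\ep_i,\ep_j,\bar\ep_i,\bar\ep_j)$ and $Ric^T_{i\bar i}=\sum_jT_{ij\bar i\bar j}$ are real. Expanding and using the Bianchi identity gives
\begin{equation}\label{cx}
P_{\lambda,\mu}(T)=(1+\lambda^2)(1+\mu^2)\,T_{12\bar1\bar2}.
\end{equation}

\begin{lem}\label{two}
If $S$ has nonnegative sectional curvature, then $2S_{12\bar1\bar2}\le Ric^S_{1\bar1}+Ric^S_{2\bar2}$.
\end{lem}

\begin{proof}
Write $\ep_1=x_1e_1+\sqrt{-1}\,x_2e_2$ and $\ep_2=x_3e_3+\sqrt{-1}\,x_4e_4$, so that $x_i\ge0$ and $x_1^2+x_2^2=x_3^2+x_4^2=1$. With $s_{ij}=S_{ijij}$, formula \eqref{cx} and Lemma \ref{four} give
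$$
S_{12\bar1\bar2}\le\sum_{i=1}^2\sum_{j=3}^4x_i^2x_j^2s_{ij}+x_1x_2x_3x_4\sum_{1\le i<j\le4}s_{ij}.
$$
The total coefficient of each $s_{ij}$ is at most $x_ix_j$. This is clear for $s_{12}$ and $s_{34}$. For $s_{13}$ it reads $x_1x_3(x_1x_3+x_2x_4)\le x_1x_3$, which follows from the Cauchy--Schwarz inequality, and the other three cases are symmetric. Therefore
\[
2S_{12\bar1\bar2}\le\sum_{1\le i<j\le4}(x_i^2+x_j^2)s_{ij}\le\sum_{i=1}^4x_i^2Ric^S(e_i,e_i)=Ric^S_{1\bar1}+Ric^S_{2\bar2}.\qedhere
\]
\end{proof}

\begin{prop}\label{est}
On a submanifold $M^n$ of $\bar M^N$, $n\ge4$, we have for every $\theta\ge0$
\begin{align*}
2R_{12\bar1\bar2}\ge{}&Ric_{1\bar1}+Ric_{2\bar2}+\theta\sum_{j=3}^nRic_{j\bar j}\\
&-(n-2)\big(2+(n-1)\theta\big)\bar K_{max}-\frac{(n-2)(1+\theta)^2}{4(n-2+\theta)}\,n^2\abs{H}^2.
\end{align*}
\end{prop}

\begin{proof}
We have to bound $L(R)$ from above, where $L$ is the linear functional
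$$
L(T)=Ric^T_{1\bar1}+Ric^T_{2\bar2}-2T_{12\bar1\bar2}+\theta\sum_{j\ge3}Ric^T_{j\bar j}
=\sum_{i\le2<j}T_{ij\bar i\bar j}+\theta\sum_{j\ge3}\sum_{i\ne j}T_{ij\bar i\bar j}.
$$
Let $h^\alpha$ be the components of the second fundamental form in an orthonormal normal frame. The Gauss equation reads
$$
R=\bar K_{max}I-S+\sum_\alpha R^\alpha,\qquad R^\alpha_{ijkl}=h^\alpha_{ik}h^\alpha_{jl}-h^\alpha_{il}h^\alpha_{jk},
$$
where $S=\bar K_{max}I-\bar R|_{TM}$ has nonnegative sectional curvature. Counting terms gives $L(I)=(n-2)(2+(n-1)\theta)$. Lemma \ref{two} and $Ric^S\ge0$ give $L(S)\ge0$.

For fixed $\alpha$, consider the real numbers $d_i=h^\alpha_{i\bar i}$, $\tau=\sum_id_i=\operatorname{tr}h^\alpha$ and $v=\sum_{j\ge3}d_j$. Since $R^\alpha_{ij\bar i\bar j}=d_id_j-|h^\alpha_{i\bar j}|^2\le d_id_j$ and $\sum_{j\ge3}d_j^2\ge v^2/(n-2)$, we obtain
\begin{align*}
L(R^\alpha)&\le(\tau-v)v+\theta\sum_{j\ge3}(\tau-d_j)d_j\\
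&\le(1+\theta)\tau v-\frac{n-2+\theta}{n-2}\,v^2
\le\frac{(n-2)(1+\theta)^2}{4(n-2+\theta)}\,\tau^2.
\end{align*}
Now sum over $\alpha$ and use $\sum_\alpha(\operatorname{tr}h^\alpha)^2=n^2\abs{H}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
The Hermitian matrix $(Ric_{i\bar j})$ has the same eigenvalues as $Ric$. So its trace is $n(n-1)R_0$, and any two of its diagonal entries have sum at least $Ric^{[2]}$. Averaging over the pairs in $\{3,\dots,n\}$ gives $\sum_{j\ge3}Ric_{j\bar j}\ge\frac{n-2}{2}Ric^{[2]}$. For $\theta=1$, $\theta=0$ and $\theta=\frac{n-4}{n-2}$ respectively, Proposition \ref{est} therefore yields
\begin{align*}
2R_{12\bar1\bar2}&\ge n(n-1)R_0-(n^2-n-2)\bar K_{max}-\tfrac{n^2(n-2)}{n-1}\abs{H}^2,\\
2R_{12\bar1\bar2}&\ge Ric^{[2]}-2(n-2)\bar K_{max}-\tfrac{n^2}{4}\abs{H}^2,\\
2R_{12\bar1\bar2}&\ge\tfrac{n-2}{2}Ric^{[2]}-n(n-3)\big(\bar K_{max}+\abs{H}^2\big).
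\end{align*}
Each of the conditions (1), (2), (3) says that the corresponding right-hand side is nonnegative on $M$ and positive at some point $p$. By \eqref{cx}, $P_{\lambda,\mu}(R)\ge0$ everywhere, and $P_{\lambda,\mu}(R)>0$ for all four-frames at $p$ and all $\lambda,\mu\in[0,1]$.

Run the Ricci flow from the induced metric for a short time $t>0$. The frames at $p$ and the parameters range over a compact set, so the strict inequality at $p$ persists. By Theorem \ref{smp}, the weak inequality persists on $M$, and a frame with $P_{\lambda,\mu}(R_{g(t)})=0$ could be parallel transported to such a frame at $p$. Hence there is no such frame, and Theorem \ref{conv} applies to $g(t)$.
\end{proof}

\begin{rem}
The choice $\theta=\frac{2(1-\ep)}{(n-2)\ep}$, $0<\ep\le1$, gives in the same way the one-parameter family of conditions in \cite[Theorem 4.5]{CS}.
\end{rem}

\end{document}
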